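\documentclass[12pt]{article}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Diagonalization of ultrametric \\ pseudodifferential operators \\ by a pointwise identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A short proof is given of the theorem of Khrennikov and Kozyrev that
ultrametric wavelets form an orthonormal basis of eigenvectors for
pseudodifferential operators on ultrametric spaces.

When the operator is applied to a wavelet $\psi$, its integrand equals
$\psi(x)k(y)-k(x)\psi(y)$ for an explicit function $k$. Since $\psi$
has integral zero, it is an eigenvector, and the eigenvalue is the
integral of $k$.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectral theory of the operators
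\be\label{generator}
Tf(x)=\int T(x,y)(f(x)-f(y))\,d\mu(y)
\ee
on the ultrametric space associated with a directed tree. The kernel
is an arbitrary nonnegative function of the vertex $\sup(x,y)$, that
is, of the smallest disk containing $x$ and $y$. The basic example is
the Vladimirov operator on the $p$--adic numbers.

In \cite{wavelets}, \cite{nhoper} Kozyrev diagonalized $p$--adic
operators of this type by wavelets. In \cite{KK} Khrennikov and Kozyrev
passed to general locally finite trees. Their main result says that the
ultrametric wavelets form an orthonormal basis, that $T$ is diagonal in
this basis with explicit eigenvalues, and that $T$ is self--adjoint and
nonnegative (Theorem 7, together with Theorem 3 and Proposition 8, in
the arXiv version). We give a new proof of this result.

In \cite{KK} the eigenvalue equation is checked separately for $x$
outside and inside the support of the wavelet. In the second case the
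integral is cut into three regions, and the middle one is evaluated by
a sum of roots of unity. Completeness is obtained by expanding the
indicator of a disk and summing its Parseval series. In \cite{K} this
scheme is extended to arbitrary measures. The recent treatment of
finite spaces in \cite{ML} also fixes the position of $x$ and splits
the range of $y$.

In \cite{BK}, \cite{BGPW} a different approach is developed, in which
the operator, a hierarchical Laplacian, is built from averages over
disks; see the survey \cite{Woess}. Its eigenfunctions are then easy to
find. The kernels obtained in this way are monotone along the tree.
To reach all the kernels of \cite{KK} by this route, one has to expand
the kernel in a series with signed coefficients, justify termwise
integration, and sum by parts to recover the eigenvalues.

Our proof splits no integral and expands no kernel. It separates the
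variables in the integrand by the identity
\[
T(x,y)(\psi(x)-\psi(y))=\psi(x)k(y)-k(x)\psi(y),
\]
which holds for all $x$ and $y$. One integration then gives
convergence, the eigenvalue equation and the eigenvalue. We do not know
of an earlier use of this identity, and it is the only step for which
we claim novelty. The notation $\sup$ and the spaces $V_I$, $V_I^0$
below come from \cite{K}, where the function $k$ also occurs, on the
complement of the support of $\psi$. In place of the Parseval
computation we use the classical argument for completeness of the Haar
system \cite{Haar}, written with the differences of normalized
indicators that serve as eigenfunctions in \cite{BK}. No theorem of
these papers is assumed.

The paper is arranged in the following way.

In Section 2 we recall the space and the measure.

In Section 3 we show that the wavelets form a basis.

In Section 4 we prove the identity and diagonalize the operator.

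In Section 5 we apply the same proof to general measures and to
hierarchical Laplacians.

\section{The ultrametric space}

We recall the setting of \cite{KK}. Take a locally finite tree, finite
or infinite, with at least one edge. Its absolute consists of its ends
and its terminal vertices. Fix a point $\infty$ of the absolute, and let
$X$ be the set of all the other points. For a vertex or a point $a$ and
a vertex $I$, write $a\le I$ if $I$ lies on the path from $a$ to
$\infty$. Finitely many vertices and points have a least upper bound
$\sup$, the place where their paths to $\infty$ merge.

The neighbors of $I$ that are smaller than $I$ are its children. Their
number $p_I$ is the branching index. The disk of $I$ is
\[
D_I=\{x\in X:\ x\le I\},
\]
and $\Omega_I$ denotes its indicator. Disks of comparable vertices are
nested, and disks of incomparable vertices are disjoint. If $p_I\ge1$,
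the disks of the children of $I$ partition $D_I$.

Fix a vertex $R$. The measure $\mu$, on the $\sigma$--algebra generated
by the disks, is defined by
\be\label{measure}
\mu(D_R)=1,\qquad \mu(D_K)=p_I^{-1}\mu(D_I)\quad
\hbox{for each child $K$ of $I$}.
\ee
Thus on $D_I$ it is proportional to the distribution of a path that
descends from $I$ by choosing children uniformly at random. The
ultrametric is $|xy|=\mu(D_{\sup(x,y)})$ for $x\ne y$.

We will use the standard fact that a function whose integral over
every disk is zero vanishes almost everywhere. This is the uniqueness
theorem for measures: the disks and the empty set form a countable
generating family that covers $X$ and is closed under intersection.

\section{The basis of wavelets in $L^2(\mu,X)$}

For a vertex $I$ with $p_I\ge1$, let $V_I$ be the span of the
indicators $\Omega_K$ of its children, and let $V_I^0\subset V_I$
consist of the functions with integral zero. Every $\psi\in V_I$ has
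the following property:
\be\label{local}
\hbox{$\psi$ vanishes outside $D_I$ and is constant on $D_J$ whenever
$J\not\ge I$.}
\ee
Indeed, such a disk $D_J$ either misses $D_I$ or lies in the disk of one
child of $I$.

Number the children of $I$ by $0,\dots,p_I-1$ in any way. For
$x\in D_I$ let $x_I$ be the number of the child whose disk contains $x$.
The ultrametric wavelets are
\be\label{wavelet}
\psi_{Ij}(x)=\frac{e^{2\pi i j x_I/p_I}\,\Omega_I(x)}{\sqrt{\mu(D_I)}},
\qquad j=1,\dots,p_I-1.
\ee
With $j=0$ included, this is the discrete Fourier basis of $V_I$. The
term $j=0$ is a multiple of $\Omega_I$, so the wavelets at $I$ form an
orthonormal basis of $V_I^0$.

\begin{theorem}\label{basis}
The wavelets $\psi_{Ij}$ are orthonormal. If $\mu(X)=\infty$, they form
a basis of $L^2(\mu,X)$. If $\mu(X)<\infty$, they form a basis together
with the constant $\mu(X)^{-1/2}$.
\end{theorem}

\noindent{\it Proof}\qquad Two distinct vertices can be named $I$, $J$
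so that $J\not\ge I$. By (\ref{local}) a wavelet at $I$ is constant on
$D_J$. A wavelet at $J$ is supported in $D_J$ and has integral zero.
Hence the two are orthogonal.

Let $f\in L^2(\mu,X)$ be orthogonal to all the wavelets. If $K$ is a
child of $I$, then
\[
\frac{\Omega_K}{\mu(D_K)}-\frac{\Omega_I}{\mu(D_I)}\in V_I^0,
\]
so $f$ has the same mean over $D_K$ as over $D_I$. The tree is
connected, so $f$ has one and the same mean $c$ over all disks. Then
$f-c$ has integral zero over every disk, and $f=c$ almost everywhere.
Conversely, constants are orthogonal to wavelets. The orthogonal
complement of the wavelets therefore consists of the square integrable
constants, which proves the theorem.

\bigskip

\noindent{\bf Remark}\qquad By (\ref{measure}), $\mu(X)$ is the product
of the $p_J$ over $J>R$. In \cite{KK} completeness is stated for trees
in which all maximal directed paths are infinite, and this product is
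taken to diverge, as it does when no branching index equals 1. That is
the case $\mu(X)=\infty$ of Theorem \ref{basis}.

\section{Pseudodifferential operators}

We now turn to the operator (\ref{generator}).

\begin{definition}\label{kernel}
Given a number $T^{(I)}\ge0$ for every vertex $I$, put
\[
T(x,y)=T^{(\sup(x,y))}\quad (x\ne y),\qquad T(x,x)=0,
\]
\[
k_I(y)=T^{(\sup(I,y))},\qquad \lambda_I=\int k_I(y)\,d\mu(y).
\]
\end{definition}

The value of the kernel on the diagonal has no effect on
(\ref{generator}).

\begin{lemma}\label{key}
If $\psi$ has property (\ref{local}), then for all $x,y\in X$
\be\label{identity}
T(x,y)(\psi(x)-\psi(y))=\psi(x)k_I(y)-k_I(x)\psi(y).
\ee
\end{lemma}

\noindent{\it Proof}\qquad Put $S=\sup(I,x,y)$. We show that both sides
equal $T^{(S)}(\psi(x)-\psi(y))$.

For the left side, if $\psi(x)\ne\psi(y)$, then $\psi$ is not constant
on $D_{\sup(x,y)}$. Hence $\sup(x,y)\ge I$, that is, $\sup(x,y)=S$.

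For the right side, if $\psi(x)\ne0$, then $x\le I$, so $\sup(I,y)=S$.
Thus $\psi(x)k_I(y)=T^{(S)}\psi(x)$, and by symmetry
$k_I(x)\psi(y)=T^{(S)}\psi(y)$. The lemma is proved.

\begin{theorem}\label{main}
Suppose that all the $\lambda_I$ are finite. Then for each wavelet the
integral (\ref{generator}) converges absolutely at every point, and
\[
T\psi_{Ij}=\lambda_I\psi_{Ij}.
\]
The operator $T$ is diagonal in the basis of Theorem \ref{basis}. It is
defined on the linear span of this basis, which is dense, and its
closure is self--adjoint and nonnegative.
\end{theorem}

\noindent{\it Proof}\qquad For $\psi\in V_I^0$ the right side of
(\ref{identity}) is integrable in $y$, and
\[
T\psi(x)=\psi(x)\int k_I\,d\mu-k_I(x)\int\psi\,d\mu=\lambda_I\psi(x).
\]
Also $T1=0$. So in the basis of Theorem \ref{basis} the operator
multiplies finitely supported sequences by a fixed nonnegative sequence
$\lambda$. Its adjoint is multiplication by $\lambda$ on
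$\{c\in\ell^2:\lambda c\in\ell^2\}$, as one sees by pairing with the
basis vectors. Truncating $c$ shows that this is also its closure.
The closure is therefore self--adjoint and nonnegative, and the theorem
is proved.

\bigskip

It remains to write $\lambda_I$ in the two forms given in \cite{KK}.

\begin{proposition}\label{eigen}
For every vertex $I$ and every $a\in D_I$ we have, in $[0,\infty]$,
\begin{eqnarray}
\lambda_I&=&T^{(I)}\mu(D_I)+\int_{X\setminus D_I}T(a,y)\,d\mu(y)
\label{integral}\\
&=&T^{(I)}\mu(D_I)+\sum_{J>I}T^{(J)}\mu(D_J)(1-p_J^{-1}).
\label{series}
\end{eqnarray}
Hence Theorem \ref{main} applies whenever the integrals
(\ref{integral}) converge, and in particular when
$\sum_{J>R}T^{(J)}\mu(D_J)<\infty$.
\end{proposition}

\noindent{\it Proof}\qquad The function $k_I$ equals $T^{(I)}$ on $D_I$
and $T(a,\cdot)$ outside $D_I$, which gives (\ref{integral}). For $J>I$
the set $\{y:\sup(I,y)=J\}$ is $D_J$ with the disk of one child removed,
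which gives (\ref{series}). The last assertion holds because the paths
from $I$ and from $R$ to $\infty$ differ in finitely many vertices.

\bigskip

This completes the proof of the main result of \cite{KK}. The next two
remarks concern other ways of stating it.

\bigskip

\noindent{\bf Remark}\qquad In \cite{KK} the kernels are also described
as the symmetric nonnegative functions for which $T(x,\cdot)$ is
constant on each sphere about $x$. Such a function depends only on
$\sup(x,y)$. Indeed, let $\sup(x,y)=\sup(x',y')=I$, with $x\ne y$ and
$x'\ne y'$. The points $x'$, $y'$ lie under different children of $I$,
so after exchanging them if necessary we have $\sup(x,y')=I$. Then
$T(x,y)=T(x,y')=T(x',y')$.

\bigskip

\noindent{\bf Remark}\qquad The same self--adjoint operator results if
(\ref{generator}) is first defined on the span of all the $\Omega_I$,
with the constants added when $\mu(X)<\infty$. Lemma \ref{key} applies
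to $\Omega_I$ and gives
\[
T\Omega_I=\lambda_I\Omega_I-\mu(D_I)k_I.
\]
The function $k_I$ takes each of its values on a set of measure at
least $\mu(D_I)$. Being integrable, it is therefore bounded and belongs
to $L^2(\mu,X)$. By (\ref{identity}), for $f$ in the enlarged domain the
function $T(x,y)(f(x)-f(y))$ is integrable on $X\times X$. Exchanging
$x$ and $y$, we obtain for $g$ in the same domain
\[
\int (Tf)\,\overline g\,d\mu=\frac12\int\!\!\int
T(x,y)(f(x)-f(y))\overline{(g(x)-g(y))}\,d\mu(x)\,d\mu(y).
\]
So the enlarged operator is symmetric. A symmetric extension of an
essentially self--adjoint operator has the same closure.

\section{Relation to general measures and hierarchical Laplacians}

In \cite{K} the measure is arbitrary and the numbers $T^{(I)}$ are
complex. Identity (\ref{identity}) involves neither the measure nor the
sign of the kernel, so our proof covers this case too. Let $\nu$ be any
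nonzero measure that is finite on disks, and replace (\ref{wavelet}) by
any orthonormal basis of $V_I^0$ in $L^2(\nu,X)$. The proof of Theorem
\ref{basis} applies to the vertices with $\nu(D_I)>0$. These form a
connected subtree, since they include every vertex above any one of
them. If every $k_I$ is $\nu$--integrable, then integrating
(\ref{identity}) shows that $T$ acts on $V_I^0$ as multiplication by
$\int k_I\,d\nu$. For real $T^{(I)}$ self--adjointness follows as before.

In \cite{BK} disks have positive measure, and the operator is
\[
Lf(x)=\sum_{J\ge x}\frac{C_J}{\nu(D_J)}\int_{D_J}(f(x)-f(y))\,d\nu(y),
\]
where $C_J>0$ and $\sum_{J\ge I}C_J<\infty$ for all $I$. By Fubini's
theorem, on wavelets this is the operator (\ref{generator}) with the
measure $\nu$ and
\[
T^{(I)}=\sum_{J\ge I}\frac{C_J}{\nu(D_J)},\qquad
k_I=\sum_{J\ge I}C_J\,\frac{\Omega_J}{\nu(D_J)}.
\]
The integral of $k_I$ is $\sum_{J\ge I}C_J$, which is the eigenvalue
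found in \cite{BK}. Thus this formula and (\ref{series}) are two
evaluations of the integral of the same function.

\end{document}
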